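\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{Theor}{Theorem}[section]
\newtheorem{Corol}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cqfd}{\hfill $\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{{\rm P}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\mub}{{\boldsymbol\mu}}

\title{On the finite-sample power of the Hodges--Ajne test\\ and the distribution of halfspace depth in the plane}
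\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of observations in the least populated half-circle is one of the oldest test statistics for circular data. It underlies the bivariate sign test of Hodges, the uniformity test of Ajne and the regression test of Daniels, and it is the Tukey halfspace depth of the origin. Its null distribution has been known since the 1950s. Whether these tests are unbiased seems to have been known only at their smallest attainable level, where it follows from the Wagner--Welzl inequality for random convex hulls. We settle the question for all sample sizes, all levels and all continuous alternatives. More precisely, we show that the halfspace depth of a point in a planar random sample is stochastically largest when the distribution is angularly symmetric about this point, and only then. In the plane, this extends the Wagner--Welzl inequality from the convex hull to every depth region. It follows that the three tests are strictly unbiased against all asymmetric alternatives, and that depth regions are unbiased confidence regions. The proof treats the search for a least favorable alternative as a control problem, and identifies its solution through a cone of matrices that is preserved by the underlying transfer operators.
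\end{abstract}

\noindent{\it MSC subject classifications:} Primary 62H11, 62G10; secondary 60D05, 60E15.

\noindent{\it Keywords:} Angular symmetry, Directional statistics, Halfspace depth, Regression depth, Sign tests, Unbiasedness.

\section{Introduction}
\label{sec:intro}

Observations on the unit circle $\mathcal S^1:=\{\xb\in\R^2:\|\xb\|=1\}$ arise in two ways. They may be measured directly, as compass bearings or times of day are; see \cite{MarJup2000}. They may also be obtained from bivariate data, by keeping only the direction in which each observation lies from a hypothesized center. The second route leads to sign procedures, which need no moment assumptions.

In both situations, a first question is whether the data favor one side of the circle. For a random sample $\Xb_1,\ldots,\Xb_n$, a natural statistic is
\begin{equation}
\label{defD}
D_n:=\min_{\ub\in\mathcal S^1}\#\{i:\ub'\Xb_i\geq 0\},
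\end{equation}
with small values providing evidence of asymmetry. \cite{Hod1955} proposed $D_n$ as a bivariate sign statistic, and \cite{Ajn1968} proposed it for testing uniformity; the two tests were identified in \cite{BhaJoh1969}. \cite{Hil1960} related Hodges's statistic to the one that \cite{Dan1954} had introduced for testing a regression line. The same quantity later became the halfspace depth of \cite{Tuk1975} and the regression depth of \cite{RouHub1999}. Under the first of these names, it was used to test for angular symmetry in \cite{RouStr2002}.

The null distribution of $D_n$ is completely understood \citep{Dan1954,Hod1955,Klo1959}. Away from the null, the literature provides Bahadur efficiencies \citep{JofKlo1962} and small-sample powers against selected alternatives \citep{Klo1964}. This does not tell whether the test is \emph{unbiased}, that is, whether its power is at least its size under every alternative. For distribution-free tests, the property often fails. The one-sample Kolmogorov--Smirnov test is biased \citep{Mas1950}, and so, in general, is the two-sided Wilcoxon test; see \cite{JurKal2012}. Positive results include \cite{CohSac1975}, for the chi-square test with equiprobable cells, and \cite{Cha1966}, for another bivariate sign test under location alternatives.

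For $D_n$, the closest result we know of comes from geometric probability. The event $[D_n\geq 1]$ says that the convex hull of the sample contains the origin. \cite{Wen1962} computed its probability for symmetric distributions, and \cite{WagWel2001} proved, in any dimension, that no absolutely continuous distribution gives a larger value; see \cite{HayLyoObe2023} for further bounds on this probability. In the plane, their inequality reads
\begin{equation}
\label{WW}
\Prob[D_n\geq 1]\leq 1-n2^{1-n}.
\end{equation}
The test that rejects when $D_n=0$ is therefore unbiased. Its size, however, is below $1\%$ as soon as $n\geq12$, and tests at the usual levels involve the events $[D_n\geq k]$ with $k\geq 2$. To the best of our knowledge, the counterpart of~\eqref{WW} for these events has not been established. In this paper we prove it for every $n$ and $k$, and we determine the cases of equality. No smoothness, unimodality or closeness to the null is assumed.

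We proceed as follows. Section~\ref{sec:depth} separates each observation into an axis and a sign, and expresses the law of $D_n$ through a matrix-valued iterated integral. Section~\ref{sec:main} states the main inequality and explains its proof. Section~\ref{sec:location} deduces strict unbiasedness of the Hodges--Ajne test and of depth-based confidence regions, and Section~\ref{sec:regression} does the same for the Daniels test. Section~\ref{sec:examples} illustrates the results with exact computations, and Section~\ref{sec:final} discusses their limits. The proofs are collected in an appendix.

\section{Axes, signs and halfspace depth}
\label{sec:depth}

Let $\mathcal P$ be the class of non-atomic probability measures on $\mathcal S^1$, and let $\Xb_1,\ldots,\Xb_n$, with $n\geq 3$, be a random sample from $P\in\mathcal P$. Probabilities for this sample are denoted by $\Prob_P$. We call $P$ \emph{symmetric} if $\Xb_1$ and $-\Xb_1$ have the same distribution.

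Write $\Xb_i=\varepsilon_i(\cos\Theta_i,\sin\Theta_i)'$, with \emph{axis} $\Theta_i\in[0,\pi)$ and \emph{sign} $\varepsilon_i\in\{-1,1\}$. The distribution function $G$ of $\Theta_1$ is continuous, so that $T_i:=G(\Theta_i)$ is uniform over $[0,1]$ and determines $\Theta_i$ almost surely. The \emph{profile} of $P$ is the function
$$
f(t):=\Prob_P[\varepsilon_1=1\,|\,T_1=t],\qquad t\in[0,1).
$$
It belongs to the class $\mathcal F$ of measurable functions from $[0,1)$ to $[0,1]$. For any given $G$, every member of $\mathcal F$ occurs as a profile, and $P$ is symmetric if and only if $f=1/2$ almost everywhere. Since a half-turn exchanges the two signs, we always extend $f$ to the real line through
\begin{equation}
\label{anti}
f(t+1)=1-f(t),\qquad t\in\R.
\end{equation}

Almost surely, the axes are distinct and $D_n\leq k_n:=\lfloor (n-1)/2\rfloor$. Fix then $k\in\{1,\ldots,k_n\}$ and put $m:=n-2k\geq1$. Rows and columns of matrices will be indexed by $\{0,\ldots,m\}$. With $\eb_0,\ldots,\eb_m$ the canonical basis of $\R^{m+1}$, let
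$$
\Ub:=\sum_{i=0}^{m-1}\eb_i\eb_{i+1}',\qquad \Vb:=\Ub',\qquad \Jb:=\sum_{i=0}^m\eb_i\eb_{m-i}',
\qquad \Mb(t):=f(t)\Ub+(1-f(t))\Vb .
$$
For $s\leq t$, put $\Ab_0(s,t):=\Ib$ and
$$
\Ab_r(s,t):=\int_{s<t_1<\cdots<t_r<t}\Mb(t_1)\cdots\Mb(t_r)\,dt_1\ldots dt_r,\qquad r\geq1 .
$$
When a half-circle is rotated, the number of observations it contains moves by unit steps. The next statement records this in matrix form.

\begin{Theor}
\label{TheorRep}
Fix $n\geq3$ and $k\in\{1,\ldots,k_n\}$. If $P\in\mathcal P$ has profile $f$, then
\begin{equation}
\label{rep}
\Prob_P[D_n\geq k]=n!\,\Psi(f),\qquad\textrm{with }\ \Psi(f):=\tr[\Ab_n(0,1)\Jb].
\end{equation}
If $P$ is symmetric, this probability is positive and equals
\begin{equation}
\label{pink}
\pi_{n,k}:=\sum_{j=1}^{n-2k+1}(-1)^{j-1}\cos^n\Big(\frac{j\pi}{n-2k+2}\Big).
\end{equation}
\end{Theor}

The lattice path argument behind this result goes back to \cite{Dan1954} and \cite{Hod1955}, and~\eqref{pink} is their null distribution in spectral form. What we need from~\eqref{rep} is that the non-null distribution depends on $P$ through its profile only.

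\section{Depth is stochastically largest under symmetry}
\label{sec:main}

The main result of the paper compares an arbitrary distribution with the symmetric ones.

\begin{Theor}
\label{TheorMain}
Fix $n\geq3$ and $k\in\{1,\ldots,k_n\}$. Then, for any $P\in\mathcal P$,
$$
\Prob_P[D_n\geq k]\leq\pi_{n,k},
$$
with equality if and only if $P$ is symmetric.
\end{Theor}

For $k=1$, this is~\eqref{WW}. In the language of coverage problems, the theorem says that $n$ independent half-circles with a common continuous distribution are most likely to cover the circle $k$ times when this distribution is symmetric.

The inequality does not hold conditionally on the axes. Given the axes, the signs are independent with probabilities $f(T_i)$. If these probabilities alternate between zero and one along the ordered axes, then $D_n=k_n$ with conditional probability one. A profile that oscillates quickly does produce such samples, and Theorem~\ref{TheorMain} asserts that it produces too few of them to gain anything on average. We obtain the theorem, by compactness, from the following local statement.

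\begin{Theor}
\label{TheorLocal}
Fix $n\geq3$ and $k\in\{1,\ldots,k_n\}$. Assume that $P\in\mathcal P$ is not symmetric and that $\Prob_P[D_n\geq k]>0$. Then there exists $Q\in\mathcal P$, with the same distribution of axes as $P$, such that
$$
\frac{d}{d\eta}\,\Prob_{(1-\eta)P+\eta Q}[D_n\geq k]\,\Big|_{\eta=0}>0 .
$$
\end{Theor}

The proof has two parts. The first is a switching function argument of the type that is standard in optimal control \citep{Pon1962}. The gradient $\sigma$ of $\Psi$ satisfies
$$
\ddot\sigma=fa-(1-f)c ,
$$
where the non-negative functions $a$ and $c$ are sums of entries of $\Ab_{n-3}(t,t+1)$. If $f$ cannot be improved, then $f=1$ wherever $\sigma>0$. Hence $\sigma$ is convex wherever it is positive, which forces it to vanish identically. The odds $f/(1-f)$ thus equal $c/a$. The second part shows that this nonlocal equation has no solution other than $f=1/2$. We prove that if the odds of a continuous profile stay in $[1/q,q]$, with $q>1$, then $c/a<q$ everywhere. A solution could therefore not attain its maximal odds.

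We close this section with a version that requires no continuity. For $\Zb_1,\ldots,\Zb_n$ in $\R^2$, the $k$th \emph{depth region} is
$$
C_{n,k}:=\Big\{\xb\in\R^2:\ \min_{\ub\in\mathcal S^1}\#\{i:\ub'(\Zb_i-\xb)\geq0\}\geq k\Big\}.
$$
These regions are convex and nested, and $C_{n,1}$ is the convex hull of the sample.

\begin{Corol}
\label{CorolRegion}
Fix $n\geq3$ and $k\in\{1,\ldots,k_n\}$, and let $\Zb_1,\ldots,\Zb_n$ be a random sample from an arbitrary distribution on $\R^2$. Then any given $\xb\in\R^2$ lies in the interior of $C_{n,k}$ with probability at most $\pi_{n,k}$.
\end{Corol}

\section{The location case: the Hodges--Ajne test}
\label{sec:location}

Consider testing the null hypothesis that $P\in\mathcal P$ is symmetric. The Hodges--Ajne test of size $\alpha\in(0,1)$ is $\phi_\alpha(D_n)$, where
\begin{equation}
\label{test}
\phi_\alpha(d):=\mathbb I[d<k_\alpha]+\gamma_\alpha\,\mathbb I[d=k_\alpha].
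\end{equation}
Here $k_\alpha\in\{0,\ldots,k_n\}$ and $\gamma_\alpha\in[0,1)$ are chosen, using~\eqref{pink}, to give null rejection probability~$\alpha$. The non-randomized tests are those with $\alpha=1-\pi_{n,k}$ for some $k$.

\begin{Theor}
\label{TheorTest}
Fix $n\geq 3$ and $\alpha\in(0,1)$. Then ${\rm E}_P[\phi_\alpha(D_n)]>\alpha$ for any $P\in\mathcal P$ that is not symmetric.
\end{Theor}

The test is thus strictly unbiased against the whole complement of its null hypothesis in $\mathcal P$, already with three observations. When it is used as a test of uniformity, as in \cite{Ajn1968}, it is unbiased against every continuous alternative, and its power equals $\alpha$ exactly at the symmetric ones. By Theorem~\ref{TheorLocal}, the power function of a non-randomized test has no local minimum outside the null hypothesis, except where it equals one.

Turning to bivariate location, recall that the distribution of $\Zb_1$ is \emph{angularly symmetric} about $\mub$ if $(\Zb_1-\mub)/\|\Zb_1-\mub\|$ is symmetric; see \cite{ZuoSer2000}. This covers all centrally symmetric distributions, hence all elliptical ones. Inverting the test of \cite{Hod1955} yields the depth regions as confidence regions for $\mub$.

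\begin{Corol}
\label{CorolConf}
Fix $n\geq3$ and $k\in\{1,\ldots,k_n\}$. Let $\Zb_1,\ldots,\Zb_n$ be a random sample from a distribution on $\R^2$ that gives no mass to any line and is angularly symmetric about $\mub$. Then, for any $\xb\neq\mub$,
$$
\Prob[\xb\in C_{n,k}]<\Prob[\mub\in C_{n,k}]=\pi_{n,k}.
$$
\end{Corol}

Unimodality is not assumed, so the result applies even when the distribution has modes far away from $\mub$ and no mass near it.

\section{The regression case: the Daniels test}
\label{sec:regression}

Let $(W_i,Y_i)$, $i=1,\ldots,n$, be independent and identically distributed pairs of real random variables. For a given line, write $e_i:=Y_i-\beta_0-\beta_1W_i$ and
$$
N(w):=\#\{i:W_i\leq w,\ e_i>0\}+\#\{i:W_i>w,\ e_i<0\}.
$$
When no residual vanishes, the regression depth of the line is
$$
D_n^{\rm reg}:=\min_{w\in\R}\,\min\big(N(w),\,n-N(w)\big).
$$
The test of \cite{Dan1954} rejects for small values of $D_n^{\rm reg}$. Its null hypothesis is that $\Prob[e_1>0\,|\,W_1]=1/2$ almost surely, so that the line is a conditional median.

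\begin{Theor}
\label{TheorReg}
Fix $n\geq3$ and $\alpha\in(0,1)$. Assume that $W_1$ has a continuous distribution and that $\Prob[e_1=0]=0$. Then ${\rm E}[\phi_\alpha(D_n^{\rm reg})]\geq\alpha$, with equality if and only if the null hypothesis holds.
\end{Theor}

The alternatives include other regression lines, nonlinear regression functions and arbitrary forms of heteroskedasticity. Randomness of the design is essential. With a fixed design, a regression function that passes alternately far above and far below the line at the design points makes $D_n^{\rm reg}$ maximal with probability close to one.

\section{Finite-sample illustrations}
\label{sec:examples}

The alternatives most likely to threaten unbiasedness are those that imitate a regular polygon. For odd $N\geq3$, let $P_N$ be the uniform distribution over $\{(\cos\theta,\sin\theta)':\cos(N\theta)>0\}$. Its support consists of $N$ equally spaced arcs, each of them opposite to a gap. In particular, $P_N$ and its reflection through the origin are mutually singular. Both extreme depth probabilities are explicit: for any $n\geq 3$,
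\begin{equation}
\label{ex1}
\Prob_{P_N}[D_n=0]=N\Big\{\Big(\frac{N+1}{2N}\Big)^n-\Big(\frac{N-1}{2N}\Big)^n\Big\},
\end{equation}
and, for odd $n$,
\begin{equation}
\label{ex2}
\Prob_{P_N}[D_n=k_n]=2^{1-n}\prod_{j=1}^{k_n}\Big(1-\frac{(2j-1)^2}{N^2}\Big).
\end{equation}
Table~\ref{tab} reports the resulting law of $D_5$.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
 & $P_3$ & $P_5$ & $P_7$ & $P_9$ & symmetric\\
\hline
$\Prob[D_5\geq1]$ & .6173 & .6624 & .6747 & .6798 & .6875\\
$\Prob[D_5\geq2]$ & 0 & .0384 & .0500 & .0549 & .0625\\
\hline
\end{tabular}
\caption{Exact tail probabilities of $D_5$, rounded to four decimals.}
\label{tab}
\end{table}

All entries lie below the symmetric values, in agreement with Theorem~\ref{TheorMain}. Even $P_5$, which seems tailored to five observations, yields maximal depth less often than a symmetric distribution does. As $N\to\infty$, \eqref{ex1} and~\eqref{ex2} converge to their null values. The gap in Theorem~\ref{TheorMain} can therefore not be bounded below in terms of the total variation distance between $P$ and its reflection.

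\section{Final comments and open questions}
\label{sec:final}

We showed that the tests of Daniels, Hodges and Ajne are strictly unbiased at every level, under independent sampling from any continuous distribution. Equivalently, the planar Wagner--Welzl inequality is the first member of a family of sharp inequalities, one for each depth region.

Two questions are not answered here. The first is whether the power increases monotonically along natural one-parameter families, such as location shifts of a unimodal distribution. Theorem~\ref{TheorLocal} excludes spurious local minima in the full nonparametric model, but it says nothing about a prescribed direction. The second concerns higher dimensions, where the result of \cite{WagWel2001} still covers $k=1$. For larger $k$, the null distribution of halfspace depth depends on the distribution of the axes, and there is no natural ordering of the axes on which to base~\eqref{rep}. We make no claim in that case.

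\appendix

\section{Proofs of Theorems~\ref{TheorRep}, \ref{TheorMain} and~\ref{TheorLocal}}
\label{appA}

Throughout, $k\geq1$ and $m=n-2k\geq1$ are fixed, and we write $f_+:=f$ and $f_-:=1-f$. A \emph{word} is a finite sequence $w=(w_1,\ldots,w_r)$ of signs. Its \emph{weight} on $(s,t)$ is
$$
\int_{s<t_1<\cdots<t_r<t}\ \prod_{i=1}^r f_{w_i}(t_i)\,dt_1\ldots dt_r .
$$
We say that $w$ \emph{leads from $z$ to $z^*$} if the walk that starts at $z$ and has steps $w_1,\ldots,w_r$ stays in $\{0,\ldots,m\}$ and ends at $z^*$. Expanding the matrix product shows that the $(z,z^*)$ entry of $\Ab_r(s,t)$ is the total weight on $(s,t)$ of the words of length $r$ that lead from $z$ to $z^*$.
\medskip

{\sc Proof of Theorem~\ref{TheorRep}.}
Relabel the observations so that $0<\Theta_1<\cdots<\Theta_n<\pi$, which is possible almost surely, and put $\Theta_0:=0$ and $\Theta_{n+1}:=\pi$. For $\theta\in(\Theta_j,\Theta_{j+1})$, the half-circle of angles $[\theta-\pi,\theta]$ contains
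$$
N_j:=\#\{i\leq j:\varepsilon_i=1\}+\#\{i>j:\varepsilon_i=-1\}
$$
observations, and the opposite half-circle contains $n-N_j$. A small rotation of a closed half-circle does not increase its count, so these half-circles suffice in~\eqref{defD}. Therefore
\begin{equation}
\label{Dwalk}
D_n=\min_{0\leq j\leq n}\min(N_j,\,n-N_j).
\end{equation}
We have $N_j-N_{j-1}=\varepsilon_j$ and $N_n=n-N_0$. Thus $D_n\geq k$ if and only if the word $(\varepsilon_1,\ldots,\varepsilon_n)$ leads from $z$ to $m-z$ for some $z$, and this $z$ can only be $N_0-k$. The ordered $T_i$'s have density $n!$ on the simplex, and given them the signs are independent with probabilities $f_\pm(T_i)$. Summing over $z$ gives
$$
\Prob_P[D_n\geq k]=n!\sum_{z=0}^m(\Ab_n(0,1))_{z,m-z}=n!\,\Psi(f).
$$

For $f=1/2$, this equals $\tr[\{(\Ub+\Vb)/2\}^n\Jb]$. It is positive, since the word $(-,+)^k(-)^m$ leads from $m$ to $0$. For $j=1,\ldots,m+1$, the vector with entries $\sin((z+1)j\pi/(m+2))$, $z=0,\ldots,m$, is an eigenvector of $(\Ub+\Vb)/2$ with eigenvalue $\cos(j\pi/(m+2))$, and of $\Jb$ with eigenvalue $(-1)^{j-1}$. These vectors form a basis, which yields~\eqref{pink}.
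\cqfd

Four lemmas prepare the proof of Theorem~\ref{TheorLocal}. For $f\in\mathcal F$ and $t\in\R$, put $\Rb_r(t):=\Ab_r(t,t+1)\Jb$ and
\begin{gather*}
\sigma(t):=\tr[(\Ub-\Vb)\Rb_{n-1}(t)],\\
a(t):=(\Rb_{n-3}(t))_{1,0}+(\Rb_{n-3}(t))_{m,m-1},\qquad
c(t):=(\Rb_{n-3}(t))_{0,1}+(\Rb_{n-3}(t))_{m-1,m}.
\end{gather*}
Dots denote derivatives.

\begin{Lem}
\label{LemCalc}
Fix $f\in\mathcal F$.
\begin{itemize}
\item[(i)] The functions $a$ and $c$ are continuous and non-negative. For any $t$, we have $\tr[\Rb_n(t)]=\Psi(f)$, $\sigma(t+1)=-\sigma(t)$, $a(t+1)=c(t)$ and $c(t+1)=a(t)$.
\item[(ii)] For any $g\in\mathcal F$,
$$
\frac{d}{d\eta}\Psi(f+\eta(g-f))\Big|_{\eta=0}=\int_0^1(g(t)-f(t))\,\sigma(t)\,dt .
$$
\item[(iii)] The function $\sigma$ has a Lipschitz derivative, and $\ddot\sigma=fa-(1-f)c$ almost everywhere.
\end{itemize}
\end{Lem}

{\sc Proof of Lemma~\ref{LemCalc}.}
Splitting the domain of integration gives the identity of \cite{Che1957},
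\begin{equation}
\label{chen}
\Ab_r(s,t)=\sum_{j=0}^r\Ab_j(s,u)\Ab_{r-j}(u,t),\qquad s\leq u\leq t .
\end{equation}
Since $\Mb$ is bounded, it follows that $\Ab_r$ is locally Lipschitz and that, for $r\geq1$, $s<t$ and small $h_1,h_2$,
\begin{equation}
\label{expand}
\Ab_r(s-h_1,t+h_2)=\Ab_r(s,t)+\Big(\int_{s-h_1}^s\Mb\Big)\Ab_{r-1}(s,t)+\Ab_{r-1}(s,t)\int_t^{t+h_2}\Mb+O(h_1^2+h_2^2).
\end{equation}
Since $\Jb^2=\Ib$ and $\Jb\Ub\Jb=\Vb$, the relation~\eqref{anti} gives $\Mb(t+1)=\Jb\Mb(t)\Jb$, hence $\Ab_r(s+1,t+1)=\Jb\Ab_r(s,t)\Jb$. Consequently,
\begin{equation}
\label{lax}
\Rb_r(t+1)=\Jb\Rb_r(t)\Jb
\qquad\textrm{and}\qquad
\dot\Rb_r=\Rb_{r-1}\Mb-\Mb\Rb_{r-1}\quad(r\geq1),
\end{equation}
where the second equality holds almost everywhere, by~\eqref{expand}.

(i) The matrices $\Rb_r(t)$ are Lipschitz in $t$ and have non-negative entries. The second equality in~\eqref{lax} shows that $\tr[\Rb_n]$ is constant, and the first one gives the other identities.

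(ii) The perturbation adds $\eta(g-f)(\Ub-\Vb)$ to $\Mb$. The derivative is therefore
$$
\int_0^1(g(t)-f(t))\sum_{j=0}^{n-1}\tr\big[\Ab_j(0,t)(\Ub-\Vb)\Ab_{n-1-j}(t,1)\Jb\big]\,dt .
$$
Move $\Ab_j(0,t)$ to the right inside the trace and use $\Jb\Ab_j(0,t)=\Ab_j(1,t+1)\Jb$. By~\eqref{chen}, the sum equals $\sigma(t)$.

(iii) We have $\Ub\Vb=\Ib-\eb_m\eb_m'$ and $\Vb\Ub=\Ib-\eb_0\eb_0'$. Since $\Mb=\Vb+f(\Ub-\Vb)$,
$$
\Mb(\Ub-\Vb)-(\Ub-\Vb)\Mb=\Vb\Ub-\Ub\Vb=\eb_m\eb_m'-\eb_0\eb_0'=:\Eb .
$$
Thus~\eqref{lax} gives $\dot\sigma=\tr[\Eb\Rb_{n-2}]$ almost everywhere. The right-hand side is Lipschitz, so this holds everywhere. Using~\eqref{lax} again, $\ddot\sigma=\tr[(\Mb\Eb-\Eb\Mb)\Rb_{n-3}]$ almost everywhere. Finally,
$$
\Ub\Eb-\Eb\Ub=\eb_0\eb_1'+\eb_{m-1}\eb_m'
\qquad\textrm{and}\qquad
\Vb\Eb-\Eb\Vb=-\eb_1\eb_0'-\eb_m\eb_{m-1}' .
$$
The claim follows since $\tr[\eb_i\eb_j'\Rb]=\Rb_{j,i}$.
\cqfd

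\begin{Lem}
\label{LemPos}
Let $f\in\mathcal F$ satisfy $\Psi(f)>0$. If $t$ is such that $\int_{t-\eta}^tf>0$ for every $\eta>0$, then $a(t)>0$.
\end{Lem}

{\sc Proof of Lemma~\ref{LemPos}.}
Since $\tr[\Rb_n(t)]=\Psi(f)>0$, some word $w$ of length $n$ has positive weight on $(t,t+1)$ and leads from some $z$ to $m-z$. This word has $m+k-z$ plus signs, of which at most $m-z$ come before the first minus sign. At least $k$ plus signs thus come after it, in runs of length at most $m$. Hence $w$ contains $(-,+)^\rho$ as a subsequence, with $\rho:=\lceil k/m\rceil$.

Because $w$ has positive weight, there are Lebesgue points $t_1<\cdots<t_n$ of $f$ in $(t,t+1)$ such that $f_{w_i}(t_i)>0$ for all $i$. Taking small neighborhoods of the $2\rho$ points that correspond to the subsequence, we get disjoint compact intervals $I_1<\cdots<I_{2\rho}$ in $(t,t+1)$, with $\int_{I_l}f_->0$ for odd $l$ and $\int_{I_l}f_+>0$ for even $l$. Let $I_{2\rho+1}:=(t+1-\eta,t+1)$, with $\eta>0$ so small that this interval lies to the right of $I_{2\rho}$. By~\eqref{anti},
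$$
\int_{I_{2\rho+1}}f_-=\int_{t-\eta}^tf>0 .
$$

Write $k-1=r_1+\cdots+r_\rho$, with integers $0\leq r_l\leq m$. The word
$$
(-)^{r_1}(+)^{r_1}\cdots(-)^{r_\rho}(+)^{r_\rho}(-)^{m-1}
$$
has length $n-3$ and leads from $m$ to $1$. Restricting its $l$th block to $I_l$, for $l=1,\ldots,2\rho+1$, shows that its weight on $(t,t+1)$ is positive. Therefore $a(t)\geq(\Ab_{n-3}(t,t+1))_{m,1}>0$.
\cqfd

The third lemma is the key step. For $q\geq1$, let $\mathcal K_q$ be the set of matrices $\Kb=(K_{i,j})_{0\leq i,j\leq m}$ with non-negative entries such that
\begin{equation}
\label{cone}
K_{i,j}\leq q^{|i-i^*|}K_{i^*,j^*}
\qquad\textrm{whenever }\ i+j=i^*+j^*\ \textrm{ and }\ |i^*-j^*|\leq|i-j| .
\end{equation}
This is a closed convex cone. It contains $\Jb$, and it is invariant under transposition and under $\Kb\mapsto\Jb\Kb\Jb$. For $q=1$, it consists of the symmetric Schur-concave arrays, and the lemma below is then akin to the classical stability of Schur-concavity under convolution \citep{MarOlk1974}. Entries with an index outside $\{0,\ldots,m\}$ are read as zero.

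\begin{Lem}
\label{LemCone}
Let $\Kb\in\mathcal K_q$, and let $x,y>0$ satisfy $1/q\leq x/y\leq q$. Then the matrices $x\Vb\Kb+y\Kb\Ub$ and $x\Ub\Kb+y\Kb\Vb$ belong to $\mathcal K_q$.
\end{Lem}

{\sc Proof of Lemma~\ref{LemCone}.}
Conjugation by $\Jb$ exchanges $\Ub$ and $\Vb$, so it is enough to treat the first matrix. Its entries are
$$
L_{i,j}=xK_{i-1,j}+yK_{i,j-1}.
$$
Transposition exchanges the roles of $x$ and $y$, and~\eqref{cone} is trivial for $i=j$. We may thus assume that $d:=i-j\geq1$. It suffices to show that
\begin{equation}
\label{gen}
L_{i,j}\leq qL_{i-1,j+1}\quad(d\geq2)
\qquad\textrm{and}\qquad
L_{i,j}\leq q^dL_{j,i}\quad(d\geq1).
\end{equation}
Indeed, if $i^*\geq j^*$, then~\eqref{cone} follows from $i-i^*$ applications of the first inequality. If $i^*<j^*$, then $i-j^*$ applications of the first inequality lead to the entry $(j^*,i^*)$, and the second inequality adds the factor $q^{j^*-i^*}$.

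For $d\geq2$, we have $|d-3|\leq d-1$, so that~\eqref{cone} gives $K_{i-1,j}\leq qK_{i-2,j+1}$ and $K_{i,j-1}\leq qK_{i-1,j}$. This proves the first inequality in~\eqref{gen}.

For $d\geq1$, \eqref{cone} gives
$$
K_{i-1,j}\leq q^{d-1}K_{j,i-1},\qquad
K_{i,j-1}\leq q^{d+1}K_{j-1,i},\qquad
K_{i,j-1}\leq q^{d}K_{j,i-1},
$$
where the last two inequalities are trivial if $j=0$. Split $y$ into $x/q$ and $y-x/q\geq0$. Then
\begin{align*}
L_{i,j}
&\leq xq^{d-1}K_{j,i-1}+\frac xq\,q^{d+1}K_{j-1,i}+\Big(y-\frac xq\Big)q^dK_{j,i-1}\\
&=q^d\big(xK_{j-1,i}+yK_{j,i-1}\big)=q^dL_{j,i},
\end{align*}
which is the second inequality in~\eqref{gen}.
\cqfd

\begin{Lem}
\label{LemOdds}
Let $q>1$. Assume that $f$ is continuous on $\R$, satisfies~\eqref{anti}, and takes its values in $[1/(1+q),\,q/(1+q)]$. Then $c(t)<q\,a(t)$ for any $t$.
\end{Lem}

{\sc Proof of Lemma~\ref{LemOdds}.}
Since $0<f<1$, every word has positive weight on every non-degenerate interval.

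Assume first that $k=1$, so that $n-3=m-1$. The only word of this length that leads from $1$ to $m$, or from $0$ to $m-1$, is $(+)^{m-1}$. The only one that leads from $m$ to $1$, or from $m-1$ to $0$, is $(-)^{m-1}$. Hence $c(t)=a(t)>0$, and the claim holds.

Assume now that $k\geq2$. We build the interval $(t,t+1)$ outward from its midpoint $\tau:=t+1/2$. For $s\in[0,1/2]$, let
$$
\Kb_r(s):=\Ab_r(\tau-s,\tau+s)\Jb .
$$
Then $\Kb_0=\Jb$, $\Kb_r(0)=\mathbf 0$ for $r\geq1$, and $\Kb_r(1/2)=\Rb_r(t)$. By~\eqref{expand}, for $r\geq1$,
$$
\dot\Kb_r(s)=\Mb(\tau-s)\Kb_{r-1}(s)+\Kb_{r-1}(s)\,\Jb\Mb(\tau+s)\Jb=\mathbf L_r^-(s)+\mathbf L_r^+(s),
$$
where
\begin{align*}
\mathbf L_r^-(s)&:=f_-(\tau-s)\,\Vb\Kb_{r-1}(s)+f_-(\tau+s)\,\Kb_{r-1}(s)\Ub,\\
\mathbf L_r^+(s)&:=f_+(\tau-s)\,\Ub\Kb_{r-1}(s)+f_+(\tau+s)\,\Kb_{r-1}(s)\Vb .
\end{align*}
The ratio of any two values of $f_-$, or of $f_+$, lies in $[1/q,q]$. By Lemma~\ref{LemCone}, if $\Kb_{r-1}(s)\in\mathcal K_q$ for all $s$, then $\mathbf L_r^\pm(s)\in\mathcal K_q$ for all $s$. Integrating, we get $\Kb_r(s)\in\mathcal K_q$ for all $s$. By induction, these inclusions hold for every $r\geq 1$.

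Take $r=n-3$, which is at least two, and write $\Rb:=\Rb_r(t)$. Since $\Rb\in\mathcal K_q$,
\begin{equation}
\label{corner1}
\Rb_{m-1,m}\leq q\,\Rb_{m,m-1}.
\end{equation}
At the opposite corner, the linear form $\ell(\Kb):=qK_{1,0}-K_{0,1}$ is non-negative on $\mathcal K_q$. Therefore
\begin{equation}
\label{corner2}
\ell(\Rb)\geq\int_0^{1/2}\ell(\mathbf L^-_r(s))\,ds
=\int_0^{1/2}\big\{qf_-(\tau-s)-f_-(\tau+s)\big\}\,(\Kb_{r-1}(s))_{0,0}\,ds .
\end{equation}
The expression in braces is non-negative and continuous, and it equals $(q-1)f_-(\tau)>0$ at $s=0$. Moreover, $(\Kb_{r-1}(s))_{0,0}=(\Ab_{n-4}(\tau-s,\tau+s))_{0,m}$ is positive for $s>0$, because the word $(+,-)^{k-2}(+)^m$ has length $n-4$ and leads from $0$ to $m$. Hence $\ell(\Rb)>0$, that is, $\Rb_{0,1}<q\,\Rb_{1,0}$. Adding this to~\eqref{corner1} gives $c(t)<q\,a(t)$.
\cqfd

{\sc Proof of Theorem~\ref{TheorLocal}.}
Let $f$ be the profile of $P$, so that $\Psi(f)>0$. If $Q$ has the same distribution of axes as $P$ and has profile $g$, then $(1-\eta)P+\eta Q$ has profile $f+\eta(g-f)$. Assume that the conclusion of the theorem fails. By Theorem~\ref{TheorRep} and Lemma~\ref{LemCalc}(ii),
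$$
\int_0^1(g-f)\,\sigma\leq0\qquad\textrm{for any }g\in\mathcal F .
$$
We show that $f=1/2$ almost everywhere, which contradicts the asymmetry of $P$.

Choosing $g=\mathbb I[\sigma>0]$ shows that, almost everywhere in $(0,1)$, $f=1$ on $\{\sigma>0\}$ and $f=0$ on $\{\sigma<0\}$. By~\eqref{anti} and Lemma~\ref{LemCalc}(i), the same holds on the whole line. Since $\sigma$ is continuous and $\sigma(t+1)=-\sigma(t)$, any connected component of $\{\sigma>0\}$ is a bounded interval, and $\sigma$ vanishes at its endpoints. On this interval, Lemma~\ref{LemCalc}(iii) gives $\ddot\sigma=a\geq0$ almost everywhere. Thus $\sigma$ is convex there, hence non-positive, which is absurd. It follows that $\sigma\leq0$ on $\R$, and then that $\sigma\equiv0$. Lemma~\ref{LemCalc}(iii) now yields
\begin{equation}
\label{singular}
fa=(1-f)c\qquad\textrm{almost everywhere.}
\end{equation}

By Lemma~\ref{LemPos}, $a(t)>0$ at any Lebesgue point $t$ of $f$ with $f(t)>0$. In view of~\eqref{singular}, this implies that $f<1$ almost everywhere. By~\eqref{anti}, we also have $f>0$ almost everywhere. Lemma~\ref{LemPos} then applies at every $t$, so that $a$ is positive on $\R$, and so is $c=a(\cdot+1)$. Hence $f=c/(a+c)$ almost everywhere. We replace $f$ with this continuous version, which satisfies~\eqref{anti} and leaves $a$ and $c$ unchanged.

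The function $f/(1-f)=c/a$ is continuous, and a unit shift turns it into its reciprocal. It therefore attains a maximum $q\geq1$, and its minimum is $1/q$. Equivalently, $f$ takes its values in $[1/(1+q),\,q/(1+q)]$. If $q>1$, then Lemma~\ref{LemOdds} gives $c/a<q$ everywhere, which is impossible at a point where the maximum is attained. Thus $q=1$, that is, $f=1/2$.
\cqfd

{\sc Proof of Theorem~\ref{TheorMain}.}
The class $\mathcal F$ is weakly sequentially compact in $L^2(0,1)$. Assume that $f^{(l)}$ converges weakly to $f$ in $\mathcal F$. For any word $w$ of length $n$, the functions $\prod_if^{(l)}_{w_i}(t_i)$ converge weakly to $\prod_if_{w_i}(t_i)$ in $L^2((0,1)^n)$, since they are uniformly bounded and the convergence holds against product functions. The weight of $w$ on $(0,1)$ is thus weakly sequentially continuous, and so is $\Psi$. Consequently, $\Psi$ attains its maximum over $\mathcal F$.

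Any maximizer $f$ satisfies $\Psi(f)\geq\Psi(1/2)>0$, and it is the profile of some $P\in\mathcal P$. By Theorem~\ref{TheorLocal}, this $P$ must be symmetric. Hence $f=1/2$ is the only maximizer, up to null sets, and the result follows from Theorem~\ref{TheorRep}.
\cqfd

\section{Proofs of the remaining results}
\label{appB}

{\sc Proof of Corollary~\ref{CorolRegion}.}
We may take $\xb=\mathbf 0$. For $\zb=(\zb_1,\ldots,\zb_n)$, let $h(\zb,\ub)$ be the $k$th largest of the numbers $\ub'\zb_i$. This is a continuous function, and the depth region of $\zb$ is the set of points $\mathbf y$ such that $\ub'\mathbf y\leq h(\zb,\ub)$ for all $\ub\in\mathcal S^1$. The origin is thus an interior point if and only if $\zb$ belongs to the open set
$$
\mathcal O:=\Big\{\zb:\min_{\ub\in\mathcal S^1}h(\zb,\ub)>0\Big\}.
$$
Add to the $\Zb_i$'s independent Gaussian vectors with mean zero and covariance matrix $\eta\Ib_2$. The directions of the perturbed observations form a random sample from a member of $\mathcal P$. By Theorem~\ref{TheorMain}, the perturbed sample belongs to $\mathcal O$ with probability at most $\pi_{n,k}$. Letting $\eta\to0$, the portmanteau theorem gives the result.
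\cqfd

{\sc Proof of Theorem~\ref{TheorTest}.}
Almost surely,
$$
\phi_\alpha(D_n)=\phi_\alpha(0)-\sum_{k=1}^{k_n}\{\phi_\alpha(k-1)-\phi_\alpha(k)\}\,\mathbb I[D_n\geq k].
$$
The coefficients in braces are non-negative. Since $k_n\geq1$ and $\alpha\in(0,1)$, the function $\phi_\alpha$ is not constant on $\{0,\ldots,k_n\}$, so at least one coefficient is positive. Taking expectations and applying Theorem~\ref{TheorMain} establishes the claim.
\cqfd

{\sc Proof of Corollary~\ref{CorolConf}.}
For any $\xb$, the directions $(\Zb_i-\xb)/\|\Zb_i-\xb\|$ form a random sample from a member of $\mathcal P$, and $\xb\in C_{n,k}$ if and only if $D_n\geq k$ for this sample. By Theorem~\ref{TheorMain}, it only remains to exclude angular symmetry about a second point $\xb\neq\mub$. If it held, every line through $\xb$ or through $\mub$ would split the mass into halves. Every open strip bounded by parallel lines through these two points would then have mass zero. These strips cover the complement of the line joining $\xb$ and $\mub$, and countably many of them suffice. This line would thus have mass one, a contradiction.
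\cqfd

{\sc Proof of Theorem~\ref{TheorReg}.}
Let $G_W$ be the distribution function of $W_1$, and put
$$
\Xb_i:={\rm sign}(e_i)\,\big(\cos(\pi G_W(W_i)),\,\sin(\pi G_W(W_i))\big)' .
$$
These vectors form a random sample from some $P\in\mathcal P$, and $P$ is symmetric if and only if the null hypothesis holds. Almost surely, their axes are ordered as the $W_i$'s are, so that~\eqref{Dwalk} gives $D_n=D_n^{\rm reg}$. The result follows from Theorems~\ref{TheorRep} and~\ref{TheorTest}.
\cqfd

{\sc Proof of~\eqref{ex1} and~\eqref{ex2}.}
Almost surely, $D_n=0$ if and only if all observations lie in the half-circle that starts counterclockwise at one of them, and this observation is then unique. Under $P_N$, the half-circle that starts at $\Xb_1$ contains $(N-1)/2$ full arcs and a uniformly distributed fraction of the arc of $\Xb_1$. Hence
$$
\Prob_{P_N}[D_n=0]=n\int_0^1\Big(\frac{N-1+2v}{2N}\Big)^{n-1}dv,
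$$
which is~\eqref{ex1}.

For odd $n$ and $k=k_n$, we have $m=1$, so that $D_n=k_n$ if and only if the ordered signs alternate. After a rotation, the profile of $P_N$ is alternately one and zero on $N$ intervals of length $1/N$. The signs then alternate if and only if the $T_i$'s fall in distinct intervals whose indices have odd cyclic gaps modulo $N$. For $n\leq N$, there are $\binom{(N+n)/2-1}{n-1}$ compositions of $N$ into $n$ odd parts, hence $\frac Nn\binom{(N+n)/2-1}{n-1}$ such sets of indices. Each set has probability $n!/N^n$, and the product of these two numbers is~\eqref{ex2}. For $n>N$, both sides of~\eqref{ex2} vanish.
\cqfd

\end{document}
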